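# Definable Progress Measures for First-Order Fixed-Point Logics: Ramsey-Based and Lexicographic Proofs Are Equally Powerful over Linear Integer Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solvers for first-order fixed-point logics eliminate least fixed points by means of well-founded relations, disjunctively well-founded relations, or parity relations. Each method is complete when arbitrary sets and ordinals are allowed, but a solver can only find certificates that its background theory can express. We prove that over linear integer arithmetic the three methods certify exactly the same facts, even if strategies may use integer-valued memory. The key result is that every transitive well-founded Presburger relation on $\mathbb Z^d$ has a Presburger-definable lexicographic ranking function with $d+1$ components. The function is computable, and $d+1$ is optimal. In particular, every termination proof by an inductive Presburger transition invariant can be converted into one by a single piecewise affine lexicographic ranking function. We also show that the key result fails for both linear and nonlinear real arithmetic.

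## 1 Introduction

Termination, temporal verification and game solving for integer programs can all be reduced to validity in a first-order fixed-point logic. A standard way to check validity is to replace least fixed points by greatest ones and then search for invariants. Kobayashi et al. [15] do this with counters, and Unno et al. [24] with well-founded relations. Tsukada et al. [23] use a game based on disjunctively well-founded relations. Kura and Unno [17] recently added a transformation based on parity relations. They explained all these methods by one parity game and showed that, with a suitable reset rule in the game of [23], the last three are complete.

These completeness theorems quantify over arbitrary sets and ordinals, whereas a solver searches through formulas. They therefore do not tell us which method proves more. On the termination benchmarks in [17], each of the three solvers solved instances that the other two did not. This could reflect their search heuristics, or a real difference in what their certificates can express.

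The question already arises for one least fixed point. The following equation expresses termination of a program from [21].
$$X(x,y)\ =_\mu\ x\le 0\ \lor\ y\le 0\ \lor\ \big(X(x-1,x)\land X(y-2,x+1)\big)$$
A *Ramsey-based* proof shows by induction that every nonempty run from $(x,y)$ to $(x',y')$ satisfies $x,y>0$ and
$$(x'<x\land y'\le x)\lor(x'\le y-2\land y'\le x+1)\lor(x'\le y-2\land y'<y)\lor(x'<x\land y'<y).$$
Each disjunct decreases one of $x$, $x+y$ and $y$, so Ramsey's theorem gives termination. A *lexicographic* proof must supply one function that decreases at every step. Here $\max(2x+3,2y,0)$ works. In general, however, the ranking function implicit in a Ramsey-based proof is defined by transfinite recursion, and it is not clear that any piecewise affine one exists. Such functions have been constructed for size-change and monotonicity constraints [3, 5, 18]. To our knowledge, the general case was open.

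In this paper, we settle it for all of linear integer arithmetic and for arbitrary fixed-point alternation. We make the following contributions.

- We prove that every transitive well-founded Presburger relation on $\mathbb Z^d$ has a Presburger-definable ranking function into $\{0,\dots,m\}\times\mathbb N^d$ for some $m$ (Theorem 3.1). Hence Ramsey-based and lexicographic termination proofs have the same power (Corollary 4.4).
- We prove that parity relations, well-founded relations and disjunctively well-founded relations have the same power when certificates are Presburger-definable. All three are captured by one polynomial-size system of greatest fixed points with no well-foundedness side condition (Theorem 4.6).
- We deduce that piecewise affine progress measures are complete for universal parity properties of vector addition systems (Corollary 4.8).
- We show that Theorem 3.1 has no analogue in linear or nonlinear real arithmetic (Theorem 5.1).

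The results concern the existence of certificates. We do not claim bounds on their size.

*Outline.* Section 2 fixes notation. Section 3 constructs definable ranking functions, and Section 4 uses them to compare the transformations. Section 5 treats the reals. Section 6 reviews related work, and Section 7 concludes. Two proofs are given in the appendices.

## 2 Preliminaries

### 2.1 Definable Sets and Ranking Functions

Except in Section 5 and Appendix B, *definable* means first-order definable in Presburger arithmetic $(\mathbb Z,0,1,+,<)$. Finite disjoint unions are coded with tags. We use three standard facts.

- The theory is decidable.
- Every definable set is a Boolean combination of linear inequalities and congruences.
- Every definable function is *piecewise affine*: its domain splits into finitely many definable pieces, on each of which it is affine with rational coefficients.

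Note that the pieces may involve congruences.

A relation $R$ is *well-founded* if there is no infinite chain $x_0\mathrel R x_1\mathrel R\cdots$. It is *disjunctively well-founded* if it is a finite union of well-founded relations. By Ramsey's theorem, a transitive disjunctively well-founded relation is well-founded [21].

**Definition 2.1.** A *ranking function* for $R$ is a map $\rho$ into some $\mathbb N^k$ such that $x\mathrel R y$ implies $\rho(x)>_{\rm lex}\rho(y)$. A *cover* of $R$ is a finite set $F$ of definable $\mathbb N$-valued functions such that $x\mathrel R y$ implies $f(x)>f(y)$ for some $f\in F$.

We identify $(\mathbb N^k,<_{\rm lex})$ with the ordinal $\omega^k$, and write ordinals up to $\omega^k$ as elements of $\mathbb N^{k+1}$. Successors, minima and suprema of definable families of such ordinals are definable.

### 2.2 μCLPs and Parity Progress Measures

A *μCLP* $E$ over linear integer arithmetic [17, 24] is a list of equations
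$$X_1(x_1)=_{\eta_1}\phi_1;\quad\dots;\quad X_n(x_n)=_{\eta_n}\phi_n .$$
Here $\eta_i\in\{\mu,\nu\}$, the tuple $x_i$ ranges over $\mathcal D_i=\mathbb Z^{d_i}$, and $\phi_i$ is a Presburger formula with positive occurrences of $X_1,\dots,X_n$. The first equation is the outermost. We call $i$ a *μ-index* if $\eta_i=\mu$, and a *ν-index* otherwise.

Let $\mathcal D$ be the disjoint union of the $\mathcal D_i$. The *priority* of $v\in\mathcal D_i$ is $p(v)=i$. We regard the solution of $E$ as a subset of $\mathcal D$. For $A\subseteq\mathcal D$, let $\Phi(A)$ be the set of $v$ at which $\phi_{p(v)}$ holds when each $X_j$ is read as $A\cap\mathcal D_j$. The operator $\Phi$ is monotone.

Consider $C=\mathbb N^{k_1}\times\dots\times\mathbb N^{k_n}$ with $k_j\ge0$. We write $\ge_i$ and $>_i$ for lexicographic comparison of the first $i$ blocks. Let $\rhd_i$ be $>_i$ for a μ-index and $\ge_i$ for a ν-index. A map $r:A\to C$ induces the parity relation
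$$R_r=\{(v,v')\in A\times A\mid r(v)\rhd_{p(v)}r(v')\}.$$
The set $A$ is a post-fixed point of the transformed system $E[R_r]$ of [17] if
$$v\in\Phi(\{v'\mid v\mathrel{R_r}v'\})\qquad\text{for all }v\in A.$$
By the soundness theorem of [17], every such $A$ is contained in the solution of $E$.

## 3 Finding Definable Ranking Functions

**Theorem 3.1 (definable ranking).** *Let $R\subseteq\mathbb Z^d\times\mathbb Z^d$ be definable, transitive and well-founded. Then $R$ has a definable ranking function $\mathbb Z^d\to\{0,\dots,m\}\times\mathbb N^d$ for some $m$. Such a function can be computed from a formula for $R$.*

We first find a cover of $R$. The cover maps states to a well-ordered family of downward closed sets. We then give these sets integer coordinates, and finally reduce the number of coordinates.

### 3.1 Covers

**Proposition 3.2.** *Every definable, transitive, well-founded relation has a cover.*

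*Proof.* See Appendix A. ∎

The idea is as follows. If no cover exists, compactness gives a step between nonstandard states along which no definable quantity decreases. This step can be chosen so that its membership in $R$ depends only on how the magnitudes of the increments interleave with those of the current values. Transitivity allows us to move the increments past the current values, one at a time. Once all increments dominate, the step can be repeated forever over the ordinary integers.

### 3.2 A Well-Order on Downward Closed Sets

Fix $k\ge1$. For $u\in\mathbb Z^k$ put $\hat u=(u_1+\dots+u_k,u_1,\dots,u_k)$, and let $u\prec u'$ mean $\hat u<_{\rm lex}\hat u'$. This order is total and translation invariant, and it has order type $\omega$ on $\mathbb N^k$.

For $h,h':\mathbb Z^k\to\mathbb Z$, write $h\sqsupset h'$ if there is a $\prec$-least point at which they differ and $h$ is larger there. We identify subsets of $\mathbb N^k$ with their indicator functions on $\mathbb Z^k$. On these sets, $\sqsupset$ is a strict total order that extends $\supsetneq$. The next lemma is essentially the Kleene–Brouwer ordering of monomial ideals [1].

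**Lemma 3.3.** *The order $\sqsupset$ is well-founded on the subsets of $\mathbb N^k$ that are downward closed in the componentwise order.*

*Proof.* Suppose $D_0\sqsupset D_1\sqsupset\cdots$. Enumerating $\mathbb N^k$ by $\prec$ turns these sets into lexicographically decreasing binary sequences. Every finite prefix stabilizes. So the sets converge pointwise to a downward closed set $D$, and $D_i\sqsupset D$ for all $i$.

By Dickson's lemma, $\mathbb N^k\setminus D$ has finitely many minimal elements. For large $i$, the set $D_i$ omits all of them, and hence $D_i\subseteq D$. This contradicts $D_i\sqsupset D$. ∎

### 3.3 Integer Coordinates

The sets in a definable family may have unboundedly many corners, so we cannot simply list them. However, their boundaries have only finitely many directions. Taking differences along these directions leaves a bounded amount of data and preserves $\sqsupset$.

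**Lemma 3.4.** *For every definable family of sets $D(x)\subseteq\mathbb N^k$, $x\in\mathbb Z^d$, there is a definable map $g$ from $\mathbb Z^d$ to some $\mathbb Z^N$ such that $D(x)\sqsupset D(y)$ if and only if $g(x)>_{\rm lex}g(y)$.*

*Proof.* For $u\in\mathbb Z^k$, write "$u\in D(x)$" as a Boolean combination of congruences modulo some $M$ and finitely many inequalities $a\cdot u\ge c(x)$, with $a\in\mathbb Z^k$ and $c$ an integer affine form. Let $h_x$ be the indicator function of $D(x)$.

For $w\succ0$, define $(\partial_wh)(u)=h(u)-h(u-w)$. These operators commute. They also preserve $\sqsupset$. Indeed, if $h-h'$ vanishes below $u_0$, then so does $\partial_w(h-h')$, and the two agree at $u_0$.

For each set $J$ of our inequalities whose normals $a$ do not span $\mathbb Q^k$, choose $w_J\in M\mathbb Z^k$ with $w_J\succ0$ that is orthogonal to those normals. Let $\partial$ be the composition of all $\partial_{w_J}$. Let $W$ be the set of sums of subfamilies of $(w_J)_J$. Choose an integer $B$ with $|a\cdot w|\le B$ for all normals $a$ and all $w\in W$.

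Fix $x$ and $u$. Call an inequality *tight* if $|a\cdot u-c(x)|\le B$. Every other inequality has the same truth value at all points $u-w$ with $w\in W$. Suppose that the normals of the set $J$ of tight inequalities do not span $\mathbb Q^k$. Then $(\partial h_x)(u)$ is a signed sum of terms
$$h_x(u-w)-h_x(u-w-w_J),\qquad w,\ w+w_J\in W.$$
Each term is zero, because its two points satisfy the same inequalities and congruences.

Thus, at every point of the support of $\partial h_x$, some $k$ inequalities with independent normals are tight. Each choice of $k$ such inequalities allows at most $(2B+1)^k$ points. So the size of the support has a bound $L$ independent of $x$.

List the support as $u_1\prec\dots\prec u_l$, with values $c_1,\dots,c_l$. Let $g(x)$ be the concatenation of the blocks
$$\big(\operatorname{sgn}c_i,\ -\operatorname{sgn}(c_i)\,\hat u_i,\ c_i\big),\qquad i=1,\dots,l,$$
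padded with zero blocks to $L$ blocks. This map is definable and depends only on $D(x)$.

Consider the first block in which the codes of two different functions differ. If the signs differ, the function with the larger sign is $\sqsupset$-larger; this includes the case of a padding block. If the signs agree and the positions differ, the earlier position gives the larger function when the sign is positive, and the smaller function when it is negative. If the positions also agree, the values decide. In every case $\sqsupset$ agrees with $>_{\rm lex}$ on the codes.

Hence $D(x)\sqsupset D(y)$ implies $\partial h_x\sqsupset\partial h_y$, which implies $g(x)>_{\rm lex}g(y)$. The converse follows because $\sqsupset$ is total on the sets $D(x)$. ∎

### 3.4 Reducing the Number of Components

**Lemma 3.5.** *Let $G\subseteq\mathbb Z^N$ be definable, well-ordered by $<_{\rm lex}$, and contained in a union of $m$ rational affine subspaces of dimension at most $d$. Then there is a definable strictly increasing map $G\to\{0,\dots,m\}\times\mathbb N^d$.*

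*Proof.* Let $G_l$ be the part of $G$ in the $l$-th subspace. Call a coordinate *free* if it is not determined, on that subspace, by the earlier coordinates. At most $d$ coordinates are free, and two distinct points of $G_l$ first differ at a free one. For $\gamma\in G_l$ and a free coordinate $i$, consider
$$\gamma_i-\min\{\gamma'_i\mid \gamma'\in G_l,\ \gamma'_1=\gamma_1,\dots,\gamma'_{i-1}=\gamma_{i-1}\}.$$
The minimum exists because $G$ is well-ordered. Listing these numbers and padding with zeros gives a definable strictly increasing map $e_l:G_l\to\mathbb N^d=\omega^d$.

For any $\gamma\in G$, put
$$s_l(\gamma)=\sup\{e_l(\gamma')+1\mid\gamma'\in G_l,\ \gamma'\le_{\rm lex}\gamma\}\ \le\ \omega^d ,$$
written as an element of $\{0,1\}\times\mathbb N^d$. Each $s_l$ is definable and nondecreasing. If $\gamma>_{\rm lex}\gamma'$ and $\gamma\in G_l$, then $s_l(\gamma)=e_l(\gamma)+1$ and $s_l(\gamma')\le e_l(\gamma)$. The lexicographic order is compatible with vector addition, so the vector sum $s_1+\dots+s_m$ is strictly increasing. ∎

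*Proof of Theorem 3.1.* By Proposition 3.2, take a cover $f_1,\dots,f_k$ with $k\ge1$, and write $f=(f_1,\dots,f_k)$. Using the componentwise order, define
$$D(x)=\{u\in\mathbb N^k\mid f(z)\not\le u\text{ for all }z\text{ such that }z=x\text{ or }z\mathrel R x\}.$$
This is a definable family of downward closed sets.

Suppose $x\mathrel R y$. By transitivity, every $z$ in the definition of $D(x)$ satisfies $z\mathrel R y$. Hence $D(y)\subseteq D(x)$, and $f(y)\in D(x)$ by the cover property. Since $f(y)\notin D(y)$, we get $D(x)\sqsupset D(y)$.

The map $g$ of Lemma 3.4 therefore decreases along $R$. Its image is well-ordered by Lemma 3.3. As $g$ is piecewise affine, the image lies in finitely many rational affine subspaces of dimension at most $d$. Composing $g$ with the map of Lemma 3.5 gives the ranking function.

To compute one, enumerate formulas and bounds $m$. Whether a candidate is a ranking function of the required form is a Presburger sentence, so the search is effective and terminates. ∎

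**Remark 3.6.** For $d\ge1$, the number $d+1$ is optimal. The lexicographic order on $\mathbb N^d$, with one more point of $\mathbb Z^d$ placed on top, has order type $\omega^d+1$ and so has no ranking function into $\mathbb N^d$.

## 4 Comparison of the μ-to-ν Transformations

Throughout this section, $E$ is a μCLP over linear integer arithmetic and $d=\max_id_i$.

### 4.1 Strategies and Transition Invariants

We describe Verifier's strategies in the game semantics [2, 17] by graphs. A state of the graph may carry any finite number of integer variables as memory.

**Definition 4.1.** A *strategy graph* consists of a definable set $S$, a definable relation $\to$ on $S$, and a definable map $\mathrm{pos}:S\to\mathcal D$ such that
$$\mathrm{pos}(s)\in\Phi(\{\mathrm{pos}(s')\mid s\to s'\})\qquad\text{for all }s\in S.$$
It is *memoryless* if $S\subseteq\mathcal D$ and $\mathrm{pos}$ is the inclusion. We put $p(s)=p(\mathrm{pos}(s))$, and write $S_j$ and $S_{\ge j}$ for the states of priority $j$ and at least $j$. A *progress measure* [14] is a map $r:S\to C$ with $r(s)\rhd_{p(s)}r(s')$ whenever $s\to s'$.

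The disjunctively well-founded game of [17, 23] constrains any two visits to a μ-index $j$ with no smaller priority between them. The game does not prescribe how this safety condition is proved. We follow binary reachability analysis [10, 21] and prove it by an inductive relation between an earlier state and the current one.

**Definition 4.2.** A *transition invariant at $j$* is a definable relation $T\subseteq S_j\times S_{\ge j}$ such that:

1. if $s\in S_j$ and $s\to s'\in S_{\ge j}$, then $T(s,s')$;
2. if $T(z,s)$ and $s\to s'\in S_{\ge j}$, then $T(z,s')$;
3. $T\cap(S_j\times S_j)$ is disjunctively well-founded.

We do not require $T$ to be transitive, nor the well-founded relations in condition 3 to be definable.

**Lemma 4.3.** *A strategy graph with a transition invariant at every μ-index has a definable progress measure whose blocks at ν-indices are empty.*

*Proof.* Fix a μ-index $j$ with transition invariant $T$. Define
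$$T'(z,s)\iff T(z,s)\ \land\ \forall z'.\,\big(T(z',z)\Rightarrow T(z',s)\big).$$
By conditions 1 and 2 for $T$, the relation $T'$ also satisfies conditions 1 and 2. It is transitive on $S_j$. Indeed, suppose $T'(z,s)$ and $T'(s,s')$. Then $T(z,s)$ gives $T(z,s')$, and $T(z',z)$ gives first $T(z',s)$ and then $T(z',s')$. Since $T'\subseteq T$, it is well-founded on $S_j$ by condition 3 and Ramsey's theorem.

Theorem 3.1 gives a definable ranking function $\rho:S_j\to\omega^k$ for $T'$ on $S_j$. Put
$$r_j(s)=\begin{cases}0&p(s)<j,\\ \rho(s)+1&p(s)=j,\\ \min\big(\{\rho(z)\mid T'(z,s)\}\cup\{\omega^k\}\big)&p(s)>j.\end{cases}$$
Then $r_j\le\omega^k$ everywhere, and $T'(z,s')$ implies $r_j(s')\le\rho(z)$.

Let $s\to s'$ with $p(s)\ge j$. We claim that $r_j(s')\le r_j(s)$, strictly if $p(s)=j$. This is clear if $p(s')<j$, so assume $p(s')\ge j$. If $p(s)=j$, condition 1 gives $r_j(s')\le\rho(s)<r_j(s)$. If $p(s)>j$, then either $r_j(s)=\omega^k$, or $r_j(s)=\rho(z)$ for some $z$ with $T'(z,s)$. In the latter case condition 2 gives $r_j(s')\le\rho(z)$.

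So along an edge leaving priority $i$, no block $r_j$ with $j\le i$ increases, and $r_i$ decreases if $i$ is a μ-index. The blocks form a progress measure. ∎

For a single least fixed point, we obtain the answer to the question in the introduction.

**Corollary 4.4.** *For a definable relation $\to$ on $\mathbb Z^d$, the following are equivalent.*

1. *Some definable, disjunctively well-founded relation $T$ contains $\to$ and is closed under appending $\to$-steps.*
2. *The relation $\to$ has a definable ranking function into $\{0,\dots,m\}\times\mathbb N^d$ for some $m$.*

*Proof.* Given $T$, the relation $T'$ above is definable, transitive and well-founded, and it contains $\to$. Apply Theorem 3.1. Conversely, given $\rho$, let $T(x,y)$ be $\rho(x)>_{\rm lex}\rho(y)$. ∎

To use a supporting invariant, restrict $\to$ to it first. Next we remove memory by the classical choice of least signatures [12].

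**Lemma 4.5.** *Suppose that a strategy graph has a definable progress measure $r:S\to C$. Then $\mathrm{pos}(S)$ is a post-fixed point of $E[R_{\bar r}]$ for a definable map $\bar r:\mathrm{pos}(S)\to C$.*

*Proof.* Let $\bar r(v)$ be the lexicographically least $r(s)$ with $\mathrm{pos}(s)=v$. If $s$ attains this minimum and $s\to s'$, then
$$\bar r(v)=r(s)\ \rhd_{p(v)}\ r(s')\ \ge_{p(v)}\ \bar r(\mathrm{pos}(s')).$$
So $v\mathrel{R_{\bar r}}\mathrm{pos}(s')$. The claim follows from Definition 4.1 and monotonicity of $\Phi$. ∎

### 4.2 The Equivalence Theorem

We recall the transformation $\mathbf{elim}_\mu(E)$ of [24], in the form presented in [17]. It uses a well-founded relation $R_j$ on $\mathcal D_j$ for each μ-index $j$. Its states are pairs $(h,v)$ with $v\in\mathcal D_i$ and $h=(h_1,\dots,h_{i-1})$, where $h_j\in\mathcal D_j\cup\{\bot\}$. Write $h^+$ for the $n$-tuple $(h_1,\dots,h_{i-1},v,\bot,\dots,\bot)$. For $v'\in\mathcal D_l$, there is a step $(h,v)\to(h',v')$ when

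- $h'$ consists of the first $l-1$ entries of $h^+$, and
- $R_l(h^+_l,v')$ holds if $l$ is a μ-index and $h^+_l\ne\bot$.

A definable post-fixed point of $\mathbf{elim}_\mu(E)$ is exactly a set of states that forms a strategy graph under these steps, with $\mathrm{pos}(h,v)=v$.

We also define a lexicographic variant of the counter transformation of [15]. Let $C^*$ be the set $C$ with $k_j=d+1$ at μ-indices and $k_j=0$ at ν-indices. The system $E^{\rm lex}$ has the following equations, where $c$ ranges over $C^*$ and the substitution is made for every $j$.
$$\hat X_i(c,x_i)\ =_\nu\ \phi_i\big[\lambda y.\,\exists c'\in C^*.\ c\rhd_ic'\land\hat X_j(c',y)\ \big/\ X_j\big]$$
It has polynomial size and involves no unknown well-founded relation.

**Theorem 4.6 (equal power).** *For every definable $A\subseteq\mathcal D$, the following are equivalent.*

- **(a)** *$A$ is contained in a definable post-fixed point of $E[R_r]$ for some definable $r$.*
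- **(b)** *Statement (a) holds with $r$ taking values in $C^*$.*
- **(c)** *$E^{\rm lex}$ has a definable post-fixed point that contains a pair $(c,v)$ for every $v\in A$.*
- **(d)** *For some relations $R_j(x,y)\Leftrightarrow\rho_j(x)>_{\rm lex}\rho_j(y)$, with each $\rho_j$ a definable map into a power of $\mathbb N$, the system $\mathbf{elim}_\mu(E)$ has a definable post-fixed point that contains $(\bot,\dots,\bot,v)$ for every $v\in A$.*
- **(e)** *Some memoryless strategy graph with $A\subseteq S$ has, at every μ-index $j$, a transition invariant whose restriction to $S_j$ has a cover.*
- **(f)** *Some strategy graph with $A\subseteq\mathrm{pos}(S)$ has a transition invariant at every μ-index.*

*When these statements hold, certificates of all the forms (a)–(e) can be computed.*

In particular, the methods prove the same positive queries. The main implication is (f)⇒(b). It shows that the number of ranking components needed depends neither on the amount of memory nor on the number of disjuncts.

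*Proof.* We prove (a)⇒(e)⇒(f)⇒(b)⇒(c)⇒(a) and (a)⇒(d)⇒(f). Write $A'$ for the post-fixed point in (a) or (b).

*(a)⇒(e).* Take $S=A'$ with edges $R_r$. For $v\in S_j$ and $v'\in S_{\ge j}$, let $T(v,v')$ be $r(v)>_jr(v')$. Condition 1 holds because $j$ is a μ-index. Condition 2 holds because $\rhd_i$ implies $\ge_j$ for $i\ge j$. The coordinates of $r$ form a cover.

*(e)⇒(f).* This is immediate.

*(f)⇒(b).* Lemmas 4.3 and 4.5 give a definable $\bar r$ on $\mathrm{pos}(S)$ with empty blocks at ν-indices. Each other block is a definable map from a subset of $\mathcal D$ to some $\mathbb N^k$. Its image is well-ordered and lies in finitely many rational affine subspaces of dimension at most $d$. Compose the block with the map of Lemma 3.5. This preserves all comparisons between its values, and hence the relation $R_{\bar r}$.

*(b)⇒(c).* Take $\{(r(v),v)\mid v\in A'\}$.

*(c)⇒(a).* The post-fixed point is a strategy graph, with an edge $(c,v)\to(c',v')$ whenever $c\rhd_{p(v)}c'$. The map $(c,v)\mapsto c$ is a progress measure. Apply Lemma 4.5.

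*(a)⇒(d).* Extend $r$ by zero outside $A'$, and let $\rho_j$ consist of its first $j$ blocks. Let $S$ be the set of states $(h,v)$ such that $v\in A'$ and $r(h_j)>_jr(v)$ for all μ-indices $j<p(v)$ with $h_j\ne\bot$.

Take $(h,v)\in S$ and $v\mathrel{R_r}v'$. Then $r(h^+_j)>_jr(v')$ for every μ-index $j$ with $h^+_j\neq\bot$. So the step $(h,v)\to(h',v')$ is allowed, and $(h',v')\in S$. By monotonicity of $\Phi$, the set $S$ is a post-fixed point.

*(d)⇒(f).* The post-fixed point is a strategy graph. Fix a μ-index $j$, and put $\kappa(s)=h^+_j$ for $s=(h,v)\in S_{\ge j}$. Consider an edge $s\to s'$ within $S_{\ge j}$ with $\kappa(s)\ne\bot$. If $p(s')>j$, then $\kappa(s')=\kappa(s)$. If $p(s')=j$, then $\rho_j(\kappa(s))>_{\rm lex}\rho_j(\kappa(s'))$.

Let $T(z,s)$ say that $\kappa(s)\ne\bot$ and $\rho_j(\kappa(z))\ge_{\rm lex}\rho_j(\kappa(s))$, with strict inequality if $s\in S_j$. By the above, this is a transition invariant at $j$.

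Finally, the correctness of a certificate of any of the forms (a)–(e) is a Presburger sentence, so enumeration finds one. ∎

### 4.3 Complete Classes

Theorem 4.6 turns results on definable reachability and definable safety invariants into completeness results for progress measures. An infinite path satisfies the *parity condition* if the least priority occurring infinitely often is a ν-index.

**Corollary 4.7.** *Suppose that every infinite path of a strategy graph satisfies the parity condition, and that reachability within $S_{\ge j}$ is definable for every μ-index $j$. Then $\mathrm{pos}(S)$ satisfies Theorem 4.6(b).*

*Proof.* Reachability from $S_j$ by nonempty paths within $S_{\ge j}$ is well-founded on $S_j$. So it is a transition invariant at $j$. ∎

Reachability in a vector addition system with states (VASS) need not be definable. We use instead a theorem of Leroux [19]: if no element of a definable set $Y$ of configurations is reachable from a definable set $X$, then some definable set contains $X$, avoids $Y$ and is closed under steps. (Control states are coded by extra counters, as usual.)

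**Corollary 4.8.** *Let $\Delta\subseteq\{1,\dots,n\}\times\mathbb Z^d\times\{1,\dots,n\}$ be the finite transition set of a VASS, and let $E$ consist of the equations*
$$X_i(x)\ =_{\eta_i}\ x\ge0\ \land\bigwedge_{(i,a,l)\in\Delta}\big(x+a\ge0\Rightarrow X_l(x+a)\big).$$
*Then the whole solution of $E$ is definable and satisfies Theorem 4.6(b).*

*Proof.* By the game semantics [2], the solution $S$ consists of the configurations all of whose infinite runs satisfy the parity condition. Runs lift to larger counter values. So $S$ is downward closed in each control state, and it is definable by Dickson's lemma. It is closed under steps and thus forms a memoryless strategy graph.

Fix a μ-index $j$. No $z\in S_j$ reaches a configuration $z'\ge z$ with control state $j$ by a nonempty path within $S_{\ge j}$. Otherwise, repeating that path would violate the parity condition.

Restrict the VASS to control states at least $j$, and add $d$ counters that never change and store $z$. Apply Leroux's theorem to
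$$X=\{(z,s)\mid z\in S_j,\ z\to s\in S_{\ge j}\},\qquad Y=\{(z,s)\mid p(s)=j,\ s\ge z\}.$$
Intersect the resulting set with $S_j\times S_{\ge j}$. This relation satisfies conditions 1 and 2 of Definition 4.2, and on $S_j$ the $d$ counters form a cover. So statement (e) holds. ∎

## 5 Comparison with Real Arithmetic

Over the reals, ranking functions are usually required to be nonnegative and to decrease by at least $1$. Call a finite set $F$ of functions $\mathbb R^d\to\mathbb R_{\ge0}$ a *real cover* of $R$ if $x\mathrel R y$ implies $f(y)\le f(x)-1$ for some $f\in F$. The components of a lexicographic ranking function in this sense form a real cover.

**Theorem 5.1.** *The following relations on $\mathbb R^2$ are transitive and well-founded.*
$$\begin{aligned}(a,b)\mathrel{R_1}(a',b')&\iff b'=b>0\ \land\ 0\le a'\le a-b,\\ (a,b)\mathrel{R_2}(a',b')&\iff 0\le a'\le a\ \land\ b,b'\ge1\ \land\ (1-a+a')\,b'\le b-1.\end{aligned}$$
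*The relation $R_1$ has no real cover definable in linear real arithmetic. The relation $R_2$ has no semialgebraic real cover.*

*Proof.* See Appendix B. ∎

So in both theories, transitive well-founded invariants prove termination of programs that have no ranking function of the above kind in the same theory. In particular, Theorem 3.1 is not a general consequence of quantifier elimination.

## 6 Related Work

*Transformations of fixed-point logics.* The methods compared here are due to [15, 17, 23, 24]. Kura and Unno [17] also convert solutions of $E[R]$ into solutions of $\mathbf{elim}_\mu(E)$. Their conversion uses reachability relations and so need not preserve definability. Our implication (a)⇒(d) is a definable version of it.

*Transition invariants and ranking functions.* Podelski and Rybalchenko [21] introduced transition invariants, and Kroening et al. [16] proposed searching for transitive ones. Cook, See and Zuleger [11] compared Ramsey-based and lexicographic provers experimentally. Ordinal and complexity bounds for Ramsey-based proofs are given in [7, 13]. We borrow from these works the view of runs as bad sequences in $\mathbb N^k$. They do not produce Presburger-definable ranks.

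Global ranking functions are known for size-change graphs [5, 18] and integer monotonicity constraints [3], with explicit forms and size bounds that we do not obtain. Bozga et al. [8] give ranking certificates for octagonal relations. Bergsträßer et al. [6] eliminate Ramsey quantifiers in linear arithmetic. This decides whether a transitive definable relation is well-founded, but does not yield a ranking function. See [4] for a survey.

*Definable orders.* Ramakrishnan and Steinhorn [22] study definable linear extensions of definable partial orders, without preserving well-foundedness. Presburger-definable linear orders embed definably into a lexicographic power of $\mathbb Z$ [20]. Lemma 3.4 could also be derived from that theorem. Our direct proof is in the spirit of Brion's vertex formula for lattice points in polyhedra [9].

## 7 Conclusions and Future Work

We have shown that transitive well-founded Presburger relations have piecewise affine lexicographic ranking functions with an optimal number of components. As a result, the three complete methods for μCLPs have the same definable certificates up to conversion. If templates range over all Presburger formulas, differences between these methods come from certificate size and search, not from what can be proved. It remains to determine the size blow-up of the conversion, and to decide whether Theorem 3.1 has an analogue for automatic relations.

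## A Covers for Transitive Well-Founded Relations

We prove Proposition 3.2. Let $R\subseteq\mathbb Z^d\times\mathbb Z^d$ be definable, transitive and well-founded, and suppose that it has no cover. We construct an infinite $R$-chain in $\mathbb Z^d$, which is a contradiction.

We work in a nonprincipal ultrapower ${}^*\mathbb R\supseteq{}^*\mathbb Z$ indexed by $\mathbb N$. By Łoś's theorem, $R$ remains transitive and irreflexive there. Write $\alpha\ll\beta$ if $n|\alpha|<|\beta|$ for all $n\in\mathbb N$. Write $\alpha\asymp\beta$ if both are nonzero and neither $\alpha\ll\beta$ nor $\beta\ll\alpha$. A number $\alpha$ is *infinite* if $1\ll\alpha$. Otherwise it is *finite* and has a standard part $\operatorname{st}\alpha\in\mathbb R$.

### A.1 A Step Along Which Nothing Decreases

**Lemma A.1.** *There are $x,y,z\in{}^*\mathbb Z^d$ such that:*

1. *the pairs $(x,y)$, $(y,z)$ and $(x,z)$ lie in $R$ and satisfy the same Presburger formulas;*
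2. *$f(x)\le f(y)$ for every definable $f:\mathbb Z^d\to\mathbb N$.*

*Proof.* For a finite set $F$ of definable $\mathbb N$-valued functions, let $R_F$ consist of the pairs in $R$ along which no $f\in F$ decreases. This relation is transitive. It has arbitrarily long chains. Otherwise, the length of the longest $R_F$-chain from a point would be a definable function, and adding it to $F$ would give a cover.

Enumerate the definable $\mathbb N$-valued functions as $f_1,f_2,\dots$ and the definable binary relations on $\mathbb Z^d$ as $Q_1,Q_2,\dots$. Apply the finite Ramsey theorem to a long chain of $R_{\{f_1,\dots,f_n\}}$. We get points $x_n,y_n,z_n$ whose three pairs lie in that relation and agree on $Q_1,\dots,Q_n$. These sequences define $x,y,z$. ∎

Put $v=y-x$. Since $R$ is irreflexive, $v\ne0$.

**Lemma A.2.** *Let $\ell$ be a linear form and $s$ an affine form, both with rational coefficients.*

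1. *If $\ell(v)\neq0$, then $\ell(x)$ is infinite and has the sign of $\ell(v)$.*
2. *We never have $\ell(v)\asymp s(x)$.*

*Proof.* By scaling, we may assume integer coefficients.

(1) Replacing $\ell$ by $-\ell$ if necessary, assume $\ell(v)<0$. If $\ell(x)>-c$ for some $c\in\mathbb N$, then $\max(\ell+c,0)$ decreases from $x$ to $y$. This contradicts Lemma A.1(2).

(2) Suppose that $\ell(y-x)/s(x)$ is finite with standard part $\theta\ne0$. Comparisons of this ratio with rationals are Presburger formulas. So $\ell(z-y)/s(y)$ and $\ell(z-x)/s(x)$ also have standard part $\theta$. Subtracting the first ratio from the third shows that $\ell(z-y)/s(x)$ has standard part $0$. But $|s(y)|\ge|s(x)|$ by Lemma A.1(2). Hence $\ell(z-y)/s(y)$ has standard part $0$, a contradiction. ∎

### A.2 Levels

The infinite values $\ell(x)$ of rational linear forms fall into at most $d$ classes under $\asymp$, because values from distinct classes are linearly independent over $\mathbb Q$. Choose integer forms $\ell_1,\dots,\ell_q$ whose values $\tau_i=\ell_i(x)>0$ represent these classes, with
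$$\tau_0:=1\ll\tau_1\ll\dots\ll\tau_q .$$
Let $L_i$ be the space of rational linear forms $\ell$ such that $\ell(x)/\tau_i$ is finite. The *level* of $\ell$ is the least $i$ with $\ell\in L_i$. The level of an affine form is that of its linear part. Put $\sigma_i=\ell_i(v)$.

By Lemma A.2(1), $\ell(x)\ge0$ implies $\ell(v)\ge0$. Choose the signs of $\ell$ and $\ell'$ so that both are nonnegative at $x$, and apply this fact to $\ell$, $\ell'$ and $c\ell-\ell'$. For every rational $c>0$ we obtain
$$|\ell'(x)|\le c\,|\ell(x)|\quad\Longrightarrow\quad|\ell'(v)|\le c\,|\ell(v)| .$$
Forms of level $0$ vanish at $v$, and $v\neq 0$. It follows that there is $e$ with $0\le e<q$ such that
$$\sigma_1=\dots=\sigma_e=0<\sigma_{e+1}\ll\dots\ll\sigma_q .$$
It also follows that a linear form of level at most $e$ vanishes at $v$. A linear form $\ell$ of level $j>e$ satisfies $\ell(v)\asymp\sigma_j$, and $\ell(v)$ has the sign of $\ell(x)$.

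A *pattern* is a nondecreasing map $\pi:\{e+1,\dots,q\}\to\{0,\dots,q\}$. By Lemma A.2(2), we never have $\sigma_j\asymp\tau_i$, even for $i=0$. In particular, $\sigma_j$ is infinite for $j>e$. So
$$\pi_0(j)=\max\{i\mid\tau_i\ll\sigma_j\}$$
is a pattern, and $\sigma_j\ll\tau_i$ whenever $i>\pi_0(j)$.

### A.3 Membership Depends Only on the Pattern

Write $R(\xi,\xi')$ as a Boolean combination of congruences modulo some $M$ and finitely many inequalities
$$s(\xi)+b(\xi'-\xi)\ \ge\ 0,\tag{$*$}$$
where $s$ is affine, $b$ is linear, and both have integer coefficients. Call the forms $b$ and the linear parts of the forms $s$ *relevant*. Lemma A.1(2), applied to the indicator function of the residue class of $x$, gives $x\equiv y\pmod M$.

Choose $u\in\mathbb Z^d$ with $u\equiv x\pmod M$ and $\ell(u)=\ell(x)$ for all $\ell\in L_0$. These are finitely many conditions with standard coefficients, and $x$ satisfies them. So a standard solution exists.

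For $1\le i\le q$, choose $w_i\in M\mathbb Z^d$ such that

- $\ell(w_i)=0$ for all $\ell\in L_{i-1}$, and
- $\ell(w_i)$ has the sign of $\ell(x)$ for every relevant $\ell$ of level $i$.

To see that $w_i$ exists, consider the map $\ell\mapsto\operatorname{st}(\ell(x)/\tau_i)$ on $L_i$. It is $\mathbb Q$-linear with kernel $L_{i-1}$, so it is evaluation at a real vector annihilated by $L_{i-1}$. Approximate this vector by a rational one annihilated by $L_{i-1}$, keeping the finitely many strict signs, and then scale.

Put $P(t)=u+\sum_{i=1}^qt_iw_i$. Let $B\geq1$ be an integer that bounds $|s(u)|+\sum_i|s(w_i)-s(0)|$ and $\sum_i|b(w_i)|$ for every inequality $(*)$. Put $K=2B+1$.

Let $t,\delta\in{}^*\mathbb Z^q$, possibly standard, and set $t_0=1$. We say that $(t,\delta)$ *follows* a pattern $\pi$ if:

- $Kt_i\le t_{i+1}$ for $0\le i<q$;
- $\delta_j=0$ for $j\le e$, and $K\delta_j\le\delta_{j+1}$ for $e<j<q$;
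- for each $j>e$, we have $Kt_{\pi(j)}\le\delta_j$, and also $K\delta_j\le t_{\pi(j)+1}$ if $\pi(j)<q$.

**Lemma A.3.** *If $(t,\delta)$ follows $\pi$, then the truth of $P(t)\mathrel R P(t+\delta)$ depends only on $\pi$. It is true for $\pi=\pi_0$.*

*Proof.* Both points are congruent to $x$ and $y$ modulo $M$, so the congruences have the same truth values as at $(x,y)$. Consider an inequality $(*)$ in which $s$ has level $i$ and $b$ has level $j$.

If $i=0$, then $s(P(t))=s(u)=s(x)$. If $i\ge1$, then $s(P(t))$ is a nonzero integer multiple of $t_i$ with the sign of $s(x)$, plus an error of at most $Bt_i/K$. Thus $s(P(t))$ has the sign of $s(x)$. If it is nonzero, its absolute value lies in $[t_i/2,Bt_i]$.

In the same way, $b(P(t+\delta)-P(t))$ has the sign of $b(v)$. It is zero if $j\le e$, and otherwise its absolute value lies in $[\delta_j/2,B\delta_j]$.

Suppose both summands are nonzero. Since $K>2B$, the second determines the sign of the sum if $i\le\pi(j)$, and the first does if $i>\pi(j)$. So in all cases the sign depends only on $\pi$. The same rule, with $\pi_0$, gives the sign of $s(x)+b(v)$. As $x\mathrel R y$, the last claim follows. ∎

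Call $\pi$ *good* if $P(t)\mathrel R P(t+\delta)$ holds for some, and hence every, $(t,\delta)$ that follows $\pi$. The pair $(\tau,\sigma)$ follows $\pi_0$, so $\pi_0$ is good.

### A.4 Acceleration

**Lemma A.4.** *The constant pattern with value $q$ is good.*

*Proof.* Take a good pattern $\pi$ that maximizes $\sum_j\pi(j)$, and suppose it is not constantly $q$. Let $j^*$ be the largest index with $\pi(j^*)<q$, and let $i^*=\pi(j^*)+1$.

Call a positive vector $t\in{}^*\mathbb Z^q$ *spread* if $1\ll t_1\ll\dots\ll t_q$. For such $t$, set $t_0=1$ and $t_{q+1}=t_q^2$. With $\theta_j=j/(q+1)$, define
$$\delta_j(t)=\begin{cases}0&j\le e,\\ \lfloor t_{i^*}/K\rfloor&j=j^*,\\ \big\lfloor t_{\pi(j)}^{\,1-\theta_j}\;t_{\pi(j)+1}^{\,\theta_j}\big\rfloor&\text{otherwise.}\end{cases}$$
For $j>e$ we have $t_{\pi(j)}\ll\delta_j(t)$, and also $\delta_j(t)\ll t_{\pi(j)+1}$ unless $j=j^*$. Moreover,
$$\delta_{e+1}(t)\ll\dots\ll\delta_q(t),$$
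because $\pi$ is nondecreasing, the $\theta_j$ increase, and $j^*$ is the last index with its value of $\pi$. Hence $(t,\delta(t))$ follows $\pi$, and $t+\delta(t)$ is again spread. Each $\delta_j(t)$ is nondecreasing in $t$.

Put $t^0=\tau$ and $t^{n+1}=t^n+\delta(t^n)$ for $n\in\mathbb N$. Since $\pi$ is good and $R$ is transitive, $P(\tau)\mathrel R P(t^n)$ for all $n\ge1$. The total increment $\Delta^n=t^n-\tau$ vanishes at indices up to $e$ and satisfies $\Delta^n_{e+1}\ll\dots\ll\Delta^n_q$.

Fix $j>e$ and $0\le i\le q$. The increments $\delta_j(t^n)$ are nondecreasing in $n$, so exactly one of the following holds.

- Every increment is $\ll\tau_i$, and then $\Delta^n_j\ll\tau_i$ for all $n$.
- $\Delta^n_j\ge K\tau_i$ for all large $n$.

The second case holds for $i\le\pi(j)$. It also holds for $(i,j)=(i^*,j^*)$, because $\delta_{j^*}(\tau)\asymp\tau_{i^*}$.

Let $\pi'(j)$ be the largest $i$ for which the second case holds. Then $\pi'$ is a pattern, and $(\tau,\Delta^n)$ follows $\pi'$ for large $n$. So $\pi'$ is good. But $\pi'\ge\pi$ pointwise and $\pi'(j^*)>\pi(j^*)$, which contradicts the choice of $\pi$. ∎

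*Proof of Proposition 3.2.* Let $t\in\mathbb Z^q$ satisfy $Kt_i\le t_{i+1}$ for $0\le i<q$. Put $\delta_j=0$ for $j\le e$ and $\delta_j=K^jt_q$ for $j>e$. Then $(t,\delta)$ follows the constant pattern $q$, so $P(t)\mathrel R P(t+\delta)$ by Lemma A.4. The vector $t+\delta$ satisfies the same inequalities as $t$. Starting from $t_i=K^i$ and iterating gives an infinite $R$-chain in $\mathbb Z^d$, contradicting well-foundedness. ∎

## B Omitted Proofs

*Proof of Theorem 5.1.* The relation $R_1$ is clearly transitive and well-founded. Consider finitely many functions definable in linear real arithmetic. Partition $\mathbb R^2$ into $N$ pieces on which all of them are affine, and let $L$ bound the absolute values of their coefficients of $a$. Choose $\varepsilon>0$ with $NL\varepsilon<1$. Two of the points $(i\varepsilon,\varepsilon)$, $0\le i\le N$, lie in the same piece. They are related by $R_1$, and no function changes by $1$ or more between them. So the functions are not a real cover.

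Next consider $(a,b)\mathrel{R_2}(a',b')\mathrel{R_2}(a'',b'')$, with $t=a-a'$ and $t'=a'-a''$. If $t+t'\ge1$, then $(1-t-t')b''\le0\le b-1$. Otherwise,
$$(1-t-t')b''\le(1-t)(1-t')b''\le(1-t)b'\le b-1.$$
So $R_2$ is transitive. A chain has only finitely many steps with $t>1/2$. For any other step, $e^{-2t}\le1-t$, and thus
$$b'e^{2a'}\le(b-1)e^{2a}\le be^{2a}-1.$$
So $R_2$ is well-founded.

Let $F$ be a finite set of nonnegative semialgebraic functions on $\mathbb R^2$. Each $f\in F$ satisfies a nonzero polynomial equation in $a$, $b$ and $f(a,b)$. Hence, for large $a$, the leading exponent of the Puiseux expansion of $f(a,b)$ as $b\to\infty$ belongs to a fixed finite set, unless $f(a,b)$ is eventually zero. Each possibility defines a semialgebraic set of values of $a$. So one of the following holds for all large $a$, with a semialgebraic function $c$.

1. $f(a,b)$ tends to a finite limit $c(a)$ as $b\to\infty$.
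2. $f(a,b)\sim c(a)\,b^\alpha$ as $b\to\infty$, with $c(a)>0$ and a fixed $\alpha>0$.

A semialgebraic function $c$ of one variable is eventually continuously differentiable, and if it is positive then its logarithmic derivative tends to $0$. Fix $a$ so large that, on $[a-1,a]$, these descriptions hold, every $c$ is continuous, and $(\log c)'<\alpha/2$ in case 2. Choose $t\in(0,1)$ such that $|c(a-t)-c(a)|<1$ for all functions in case 1.

Since $(1-t)e^{t/2}<1$, we have $(a,b)\mathrel{R_2}(a-t,\,be^{t/2})$ for large $b$. Along this step, for large $b$, a function in case 1 changes by less than $1$. A function in case 2 increases, because the ratio of its new value to its old value tends to $c(a-t)e^{\alpha t/2}/c(a)>1$. So $F$ is not a real cover. ∎
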